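# Doubly transitive actions and new maximal subgroups of Thompson's group F

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golan and Sapir showed that Thompson's group $F$ has maximal subgroups of infinite index that fix no point of $(0,1)$. We construct continuum many such subgroups $H$ for which the action on $F/H$ is not only primitive but 2-transitive. Hence $F$ has transitivity degree exactly 2, which settles a question left open by Le Boudec and Matte Bon. We also give an explicit maximal subgroup of infinite index and of type $\mathrm F_\infty$ that acts minimally on $(0,1)$ and is not isomorphic to any Higman–Thompson group. This answers a question of Golan in the negative.

## 1. Introduction

Write $F'=[F,F]$ and $D=\mathbb Z[1/2]\cap(0,1)$. Let $F_m$ ($m\ge2$) be the Higman–Thompson groups, so that $F=F_2$. A subgroup of $F$ acts *minimally* if all its orbits in $(0,1)$ are dense.

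### Previous results

Savchuk [Sa] proved that the stabiliser of any point of $(0,1)$ is a maximal subgroup of infinite index in $F$, and asked whether there are others. Golan and Sapir [GS] showed that there are, including one isomorphic to $F_3$. More examples were found by Golan [G1] and by Aiello and Nagnibeda [AN]. Golan then proved that maximal subgroups of infinite index fall into infinitely many isomorphism classes [G2], that some are isomorphic to $F$ [G3], and that the finitely generated ones are of type $\mathrm F_\infty$ [G4].

We address two questions that remained open.

1. Golan [G3] showed that every known maximal subgroup of infinite index that acts minimally is isomorphic to some $F_m$. In particular, only countably many were known. Problem 1.4 of [G3] asks whether every such subgroup is isomorphic to some $F_m$.

2. Maximal subgroups are the point stabilisers of primitive actions, and 2-transitivity is a strong form of primitivity. The *transitivity degree* $\operatorname{td}(G)$ is the supremum of those $k$ for which $G$ has a faithful $k$-transitive action [HO]. Le Boudec and Matte Bon [LM] proved that $\operatorname{td}(G)\le2$ if $G\le\operatorname{Homeo}^+(\mathbb R)$ has no global fixed point and contains a nontrivial compactly supported element. This applies to $F$ and $F'$. They left open whether the bound can be lowered to 1.

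### New results

**Theorem A.** *There are $2^{\aleph_0}$ pairwise non-conjugate subgroups $H<F$ with the following properties.*

1. *The action of $F$ on $F/H$ is faithful and 2-transitive, and so is its restriction to $F'$. Thus $H$ is maximal of infinite index, and $F=H\cup HgH$ for every $g\notin H$.*
2. *For every $k$, the group $H$ is transitive on increasing $k$-tuples from $D$. In particular, $H$ acts minimally.*
3. *$H$ is not finitely generated.*

Since $F$ is countable, the number of subgroups is the largest possible. By [LM], so is the degree of transitivity.

**Corollary.** $\operatorname{td}(F)=\operatorname{td}(F')=2$.

Theorem A already answers Golan's question negatively. The answer remains negative for finitely generated subgroups.

**Theorem B.** *There is an explicit maximal subgroup $M<F$ of infinite index, defined by a four-state automaton, which is of type $\mathrm F_\infty$, is transitive on increasing $k$-tuples from $D$ for every $k$, and is not isomorphic to $F_m$ for any $m\ge2$.*

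The proof of Theorem A uses only the following standard facts [CFP]. The group $F'$ consists of the elements that are the identity near $0$ and $1$. The slopes at $0$ and $1$ identify $F/F'$ with $\mathbb Z^2$. Every nontrivial normal subgroup of $F$ contains $F'$. The additional results used for Theorem B are stated in Section 4.

The framework of Section 2 is not new. The actions there are instances of Jones's construction [J], and their stabilisers are closed subgroups in the sense of [GS]. Lemma 1 is the common-expansion principle of Guba and Sapir; see [G4, §§2–3].

## 2. Colourings

For a binary word $u$, let $[u]$ be the corresponding *standard* interval $[.u,\,.u1^\infty]$. Call $u$ *inner* if it contains both letters, that is, if $[u]\subset(0,1)$.

A *dyadic interval* is a nondegenerate closed subinterval of $[0,1]$ with dyadic endpoints. A *dyadic map* $g:J\to J'$ is an increasing homeomorphism that sends the pieces of some finite subdivision of $J$ into standard intervals affinely onto standard intervals. The dyadic maps $[0,1]\to[0,1]$ form $F$. For all sufficiently long $u$ with $[u]\subset J$, the map $g$ sends $[u]$ affinely onto a standard interval $[g(u)]$, and $g(ui)=g(u)i$ for $i=0,1$.

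An *automaton* is a set $Q$, possibly infinite, with two maps $x\mapsto x\cdot0$ and $x\mapsto x\cdot1$ from $Q$ to itself. We call $x\cdot0$ and $x\cdot1$ the *children* of $x$, and extend the notation to $x\cdot u$ for words $u$. Define a semigroup by the presentation
$$S(Q)=\langle\, Q\mid x=(x\cdot0)(x\cdot1)\ \text{ for all }x\in Q\,\rangle .$$
The image of a state in $S(Q)$ is its *value*.

A *colouring* is a map $\omega:\{0,1\}^*\to Q$ such that $\omega(ui)=\omega(u)\cdot i$ for all sufficiently long $u$ and $i=0,1$. We identify colourings that agree on all sufficiently long words, and write $\Omega(Q)$ for the resulting set. Each $x\in Q$ gives a colouring $\omega_x(u)=x\cdot u$.

A dyadic map $g:J\to J'$ *carries $\omega$ to $\omega'$* if $\omega'(g(u))=\omega(u)$ for all sufficiently long $u$ with $[u]\subset J$. Taking $J=J'=[0,1]$ defines an action of $F$ on $\Omega(Q)$. With coordinatewise transitions on $Q\times Q$, we have
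$$\Omega(Q\times Q)=\Omega(Q)\times\Omega(Q)$$
as $F$-sets.

Let $[u_1],\dots,[u_n]$ be a sufficiently fine subdivision of a dyadic interval $J$, listed from left to right. The *value of $\omega$ on $J$* is the product $\omega(u_1)\cdots\omega(u_n)\in S(Q)$. By the defining relations, it does not depend on the subdivision.

**Lemma 1.** *If the value of $\omega$ on $J$ equals the value of $\omega'$ on $J'$, then some dyadic map $J\to J'$ carries $\omega$ to $\omega'$.*

*Proof.* An *expansion step* replaces one letter $x$ of a word over $Q$ by the two letters $(x\cdot0)(x\cdot1)$. Steps at different positions commute, so this rewriting system is confluent. Hence two words that are equal in $S(Q)$ have a common expansion.

An expansion step corresponds to halving one interval of a subdivision. So $J$ and $J'$ have fine subdivisions with identical sequences of colours. Map corresponding pieces affinely. ∎

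Call $Q$ *end-synchronising* if there are states $\alpha,\beta$ such that, for each $x\in Q$, we have $x\cdot0^n=\alpha$ and $x\cdot1^n=\beta$ for all large $n$.

**Lemma 2.** *Suppose that $Q$ is end-synchronising and $|S(Q)|=1$. Let $x\in Q$ and $H=\operatorname{Stab}_F(\omega_x)$. For a dyadic interval $J$, let $H_J$ consist of the elements of $H$ that are the identity outside $J$.*

- *(a) $F$ is transitive on $\Omega(Q)$.*
- *(b) $H_J$ is transitive on increasing $k$-tuples from $D\cap\operatorname{int}J$ for every $k$. All its orbits in $\operatorname{int}J$ are dense in $J$.*
- *(c) If $u,v$ are inner and $x\cdot u=x\cdot v$, then some element of $H$ maps $[u]$ affinely onto $[v]$.*
- *(d) Any two powers of 2 occur as the slopes of an element of $H_J$ at the two ends of $J$. In particular, $HF'=F$.*

*Proof.* Lemma 1 gives (a). It also shows that any two dyadic intervals are related by a dyadic map carrying $\omega_x$ to itself.

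Gluing such maps gives the first part of (b). For density, enclose a given point between two points of $D\cap\operatorname{int}J$, and move both into a prescribed open subinterval.

For (c), glue the affine map $[u]\to[v]$ to such maps on the two complementary intervals.

For (d), all sufficiently short standard intervals at the left end of $J$ have colour $\alpha$, and those at the right end have colour $\beta$. Choose affine maps between such intervals with the required slopes, and fill in the middle. ∎

## 3. Proof of Theorem A

We construct automata $Q$ for which $S(Q)$ has one element and $S(Q\times Q)$ has at most two. Lemma 1 will then give 2-transitivity.

### 3.1. Three facts about semigroups

For a semigroup $\Sigma$, let $\Sigma^1$ denote $\Sigma$ with an identity adjoined if it has none.

**Lemma 3.**

- *(i) If $z\in z^2\Sigma^1\cap\Sigma^1z^2$, then $I=z\Sigma^1\cap\Sigma^1z$ is a monoid in which $z$ is a unit. Its identity may differ from that of $\Sigma^1$.*
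- *(ii) If $xyx$ is a unit of a monoid, then so are $x$ and $y$.*
- *(iii) Let $r,s$ be units of a monoid $I$. If for every $x\in I$ there is a unit $t$ with $t=rxts$, then $|I|=1$.*

*Proof.* (i) Clearly $I$ is a subsemigroup. Write $z=z^2s=tz^2$ and put $\varepsilon=zs=tz^2s=tz\in I$. Then $\varepsilon z=z=z\varepsilon$, so $\varepsilon$ is an identity for $I$. The elements $\varepsilon s\varepsilon$ and $\varepsilon t\varepsilon$ of $I$ are right and left inverses of $z$.

(ii) The element $x$ has both a right and a left inverse. So it is a unit, and then so is $y$.

(iii) The equation says that $rx=ts^{-1}t^{-1}$. Taking $x=r^{-1}$ gives $s=1$. Hence $rx=1$ for every $x$. ∎

### 3.2. The automata

Take *constants* $\alpha$, $\beta$ and $m_j^+,m_j^-$ ($j\ge1$), and put $p=m_1^+$, $q=m_1^-$. Let $Q$ be the countable set of all formal terms built from the constants with a non-associative binary operation $*$. A term is thus a finite binary tree with constants at its leaves. Its *depth* is the height of that tree. Unbracketed products are bracketed from the left.

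Define the terms
$$\gamma=p*\beta,\qquad L_0=\alpha*(q*\beta),\qquad L_{k+1}=L_k*\gamma,$$
$$\delta=\alpha*p,\qquad R_0=(\alpha*q)*\beta,\qquad R_{k+1}=\delta*R_k .$$

Extend $*$ coordinatewise to $Q\times Q$. Write $\overline X$ for the pair $X$ with its coordinates exchanged. Put $Y_j=(m_j^+,m_j^-)$ and $Z=Y_1=(p,q)$. Fix an enumeration $X_1,X_2,\dots$ of $Q\times Q$, and define pairs $W_j=(w_j^+,w_j^-)$ by
$$
\begin{aligned}
W_1&=\overline Z*\overline Z*Y_2*\overline Z*\overline Z,\\
W_{2i}&=Y_{2i+1}*Y_{2i+2}*Y_{2i+1}&&(i\ge1),\\
W_{2i+1}&=Z*X_i*Y_{2i+1}*Z&&(i\ge1).
\end{aligned}
$$
These three lines are designed for the three parts of Lemma 3.

Let $B_j$ be the largest depth of $w_1^\pm,\dots,w_j^\pm$, so that $B_j\ge4$. Choose any sequence of integers $N=(N_j)_{j\ge0}$ with
$$N_0=0,\qquad N_j\ge N_{j-1}+B_j+2. \tag{1}$$
There are $2^{\aleph_0}$ such sequences, and nothing defined before (1) depends on $N$.

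Assign to each constant a *defining term*:
$$\alpha\mapsto\alpha*\gamma,\qquad \beta\mapsto\delta*\beta,\qquad m_j^\pm\mapsto L_{N_j}*(w_j^\pm*R_{N_j}).$$
Make $Q$ an automaton by setting $(x*y)\cdot0=x$ and $(x*y)\cdot1=y$, and by giving each constant the same children as its defining term.

Then $\alpha\cdot0=\beta\cdot00=\alpha$ and $\beta\cdot1=\alpha\cdot11=\beta$. Moreover,
$$m_j^\pm\cdot0^{N_j+1}=L_0,\quad L_0\cdot0=\alpha,\qquad m_j^\pm\cdot1^{N_j+2}=R_0,\quad R_0\cdot1=\beta. \tag{2}$$
Every sufficiently long path from a term meets a constant, so $Q$ is end-synchronising.

The word $u_0=100000$ is the address of the first factor of $w_1^\pm$ in the defining term of $m_1^\pm$. Thus $p\cdot u_0=q$ and $q\cdot u_0=p$. Hence $p\cdot u_0^n\ne q\cdot u_0^n$ for all $n$, and therefore
$$\omega_p\ne\omega_q. \tag{3}$$

### 3.3. The semigroup of states

**Proposition 4.** $|S(Q)|=1$.

*Proof.* We compute in $S=S(Q)$, writing states for their values. Here $x*y=xy$, and each constant equals its defining term. In particular, every element of $S$ is the value of a single term.

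We have $\alpha=\alpha p\beta=\beta$. Call this element $a$, so that $a=apa$, and put $b=aqa$. Then $L_0=R_0=b$. Since $b\gamma=aq(apa)=b$ and $\delta b=(apa)qa=b$, all the $L_k$ and $R_k$ equal $b$. Hence
$$m_j^\pm=b\,w_j^\pm\,b .$$
In particular $p\in aSa$, so $a=apa\in a^2Sa^2$. By end-synchronisation, every state lies in $aS^1\cap S^1a$. Lemma 3(i) now shows that $S$ is a monoid in which $a$ is a unit. Since $a=apa$, the element $p$ is a unit too.

Apply Lemma 3(ii) repeatedly to the equations
$$p=b\,(q^2m_2^+q^2)\,b,\qquad m_{2i}^+=b\,(m_{2i+1}^+m_{2i+2}^+m_{2i+1}^+)\,b .$$
It follows that $b$ and all the $m_j^+$ are units.

Any $x\in S$ is the value of the first coordinate of some $X_i$. The unit $t=m_{2i+1}^+$ then satisfies $t=(bp)\,x\,t\,(pb)$. Lemma 3(iii) finishes the proof. ∎

### 3.4. The semigroup of pairs

For $j\ge0$, let $Q_j$ consist of the constants $\alpha,\beta,m_i^\pm$ ($1\le i\le j$) and all proper subterms of their defining terms. These sets have the following properties.

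- $Q_0=\{\alpha,\beta,\gamma,\delta,p\}$, and $Q_0\subset Q_1\subset\cdots$.
- Their union is $Q$, because every term occurs in some $X_i$.
- If $x\in Q_j$ is not a constant $m_i^\pm$ with $i>j$, then the children of $x$ lie in $Q_j$.
- For $j\ge1$, each element of $Q_j$ is $L_k$ or $R_k$ with $k\le N_j$, or is $w_i^\pm*R_{N_i}$ with $i\le j$, or has depth at most $B_j$.

The purpose of (1) is the next lemma. It says that the leftmost and rightmost disagreements between $m_j^\pm$ and any other state of $Q_j$ have a fixed form.

**Lemma 5.** *Let $j\ge1$, $m\in\{m_j^+,m_j^-\}$ and $s\in Q_j\setminus\{m_j^+,m_j^-\}$. Then there are $n,n'$ such that*
$$\{m\cdot0^n,\ s\cdot0^n\}=\{\alpha,L_0\},\qquad \{m\cdot1^{n'},\ s\cdot1^{n'}\}=\{\beta,R_0\}.$$

*Proof.* Let $\lambda(x)$ be the least $n$ with $x\cdot0^n=\alpha$, and let $\rho(x)$ be the least $n$ with $x\cdot1^n=\beta$. By (2), $\lambda(m_i^\pm)=N_i+2$ and $\rho(m_i^\pm)=N_i+3$. Both functions are at most 2 on $\alpha$ and $\beta$.

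Let $\kappa$ be the leftmost constant of $s$, occurring at depth $r$. Then $\lambda(s)=r+\lambda(\kappa)$.

Suppose that $\kappa=m_i^\pm$ with $i\ge j$. Then $i>j$ or $r>0$, so $\lambda(s)>\lambda(m)$. For $n=\lambda(s)-1$, we get $s\cdot0^n=L_0$ by (2), and $m\cdot0^n=\alpha$.

Otherwise $\lambda(\kappa)\le N_{j-1}+2$. If $s=L_k$ with $k\le N_j$, then $\lambda(s)=k+1\le N_j+1$. For the other elements in the description of $Q_j$ we have $r\le B_j+1$, so (1) again gives $\lambda(s)\le N_j+1$. For $n=N_j+1$, we get $m\cdot0^n=L_0$ and $s\cdot0^n=\alpha$.

Now let $\kappa$ be the rightmost constant of $s$, occurring at depth $r$, so that $\rho(s)=r+\rho(\kappa)$. If $\kappa=m_i^\pm$ with $i\ge j$, then $n'=\rho(s)-1$ works as before.

Otherwise $\rho(\kappa)\le N_{j-1}+3$. We have $\rho(R_k)=k+1$ and $\rho(w_i^\pm*R_{N_i})=N_i+2$, and for the other elements of $Q_j$ we have $r\le B_j$. In every case $\rho(s)\le N_j+2$, so $n'=N_j+2$ works. ∎

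**Proposition 6.** *The semigroup $P=S(Q\times Q)$ is a monoid, every diagonal pair $(x,x)$ has value $1$, and $P=\{1,Z\}$.*

*Proof.* We compute in $P$, writing pairs for their values. As before, $X*Y=XY$, so every element of $P$ is the value of some $X_i$. Exchanging coordinates induces an automorphism of $P$.

*Step 1: the identity.* The map $x\mapsto(x,x)$ induces a homomorphism $S(Q)\to P$. By Proposition 4, all diagonal pairs have the same value $e$, and $e^2=e$. By end-synchronisation, every pair lies in $eP^1\cap P^1e$. So $e$ is an identity for $P$, and we write $e=1$.

The defining terms of $m_j^+$ and $m_j^-$ have the same outer factors $L_{N_j}$ and $R_{N_j}$. Hence $Y_j=W_j$ in $P$.

*Step 2: $ZP\cap PZ=\{Z\}$.* By Step 1,
$$Z=\overline Z^{\,2}\,Y_2\,\overline Z^{\,2},\qquad \overline Z=Z^2\,\overline{Y_2}\,Z^2, \tag{4}$$
$$Y_{2i}=Y_{2i+1}Y_{2i+2}Y_{2i+1},\qquad Y_{2i+1}=Z\,X_i\,Y_{2i+1}\,Z. \tag{5}$$
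Equations (4) give $Z\in Z^2P\cap PZ^2$. By Lemma 3(i), $I=ZP\cap PZ$ is a monoid in which $Z$ is a unit. By (4) and (5), it contains $\overline Z$, every $Y_{2i+1}$, and hence every $Y_{2i}$.

Apply Lemma 3(ii) inside $I$, first to the first equation of (4) and then repeatedly to the first equation of (5). This shows that every $Y_j$ is a unit of $I$. Every element of $I$ is the value of some $X_i$, so the second equation of (5) and Lemma 3(iii) give $I=\{Z\}$. In particular,
$$Z^2=\overline Z=Y_j=\overline{Y_j}=Z .$$

Call a pair *good* if its value lies in the submonoid $\{1,Z\}$. Goodness is preserved by exchanging coordinates, and a pair is good if both its children are. It remains to show that every pair is good.

*Step 3: $(m_j^\pm,s)$ is good for all $j\ge1$ and $s\in Q_j$.* If $s\in\{m_j^+,m_j^-\}$, the pair is diagonal, $Y_j$ or $\overline{Y_j}$, so it is good. For the other cases, note that
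$$(\alpha,L_0)=(\alpha,\alpha)(p,q)(\beta,\beta)=Z,\qquad (\beta,R_0)=(\alpha,\alpha)(p,q)(\beta,\beta)=Z,$$
and that the exchanged pairs have value $\overline Z=Z$. Any pair $X$ lies in $(X\cdot0^n)P\cap P(X\cdot1^{n'})$ for all $n,n'$. Lemma 5 therefore puts $(m_j^\pm,s)$ in $ZP\cap PZ=\{Z\}$.

*Step 4: every pair in $Q_j\times Q_j$ is good.* We use induction on $j$.

Let $j=0$. The ordered pairs of children of $\alpha,\gamma,\delta,\beta$ are, respectively,
$$(\alpha,\gamma),\quad(p,\beta),\quad(\alpha,p),\quad(\delta,\beta).$$
A path of length two that starts in $Q_0$ and does not meet $p$ therefore ends at $\alpha,\gamma,\delta$ or $\beta$ according as its label is $00$, $01$, $10$ or $11$. So every pair in $Q_0\times Q_0$ expands into a product of diagonal pairs and pairs in $Q_0\times Q_0$ with a coordinate $p$. These are good by Steps 1 and 3.

Let $j\ge1$. Call the constants $m_i^\pm$ with $i\ge j$ *new*, and all other constants *old*. Old constants lie in $Q_{j-1}$. A pair in $Q_j\times Q_j$ with a new constant as a coordinate is good by Step 3, since $Q_j\subset Q_i$ for $i\ge j$.

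First take $x\in Q_{j-1}$ and $y\in Q_j$, and induct on the depth of $y$. We may assume that neither is a new constant. If $y$ is an old constant, then $(x,y)\in Q_{j-1}\times Q_{j-1}$ is good. If $y$ is not a constant, both children of $(x,y)$ lie in $Q_{j-1}\times Q_j$ and have second coordinates of smaller depth. So $(x,y)$ is good.

Now take $x,y\in Q_j$, and induct on the depth of $x$. Again assume that neither is a new constant. If $x$ is an old constant, the previous paragraph applies. If $x$ is not a constant, both children of $(x,y)$ lie in $Q_j\times Q_j$ and have first coordinates of smaller depth. So $(x,y)$ is good.

Since $Q=\bigcup_jQ_j$, every pair is good. ∎

### 3.5. Conclusion of the proof

Let $\Omega=\Omega(Q)$ and $H_N=\operatorname{Stab}_F(\omega_\alpha)$. By Proposition 4 and Lemma 2, $\Omega\cong F/H_N$, and $H_N$ has property 2 of Theorem A. By (3), $|\Omega|\ge2$.

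**Double transitivity.** Suppose that a pair $(\omega,\omega')\in\Omega(Q\times Q)$ has value $1$ on $[0,1]$. By Lemma 1 it lies in the $F$-orbit of $(\omega,\omega)$, so $\omega=\omega'$. By Proposition 6, every pair of distinct colourings therefore has value $Z$ on $[0,1]$.

Take two pairs of distinct colourings. For large $n$, both have colour $(\alpha,\alpha)$ at $0^n$ and colour $(\beta,\beta)$ at $1^n$. So both have value $Z$ on $J=[2^{-n},1-2^{-n}]$. Lemma 1 gives a dyadic map $J\to J$ carrying the first pair to the second. Its extension by the identity is an element of $F'$ sending the first pair to the second. Thus $F'$ is 2-transitive on $\Omega$.

The kernel of the action of $F$ does not contain $F'$, so it is trivial. In particular, $\Omega$ is infinite. This proves property 1.

**Different sequences give different subgroups.** Let $N$ and $\tilde N$ satisfy (1) and first differ at index $j$, with $N_j<\tilde N_j$.

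We have $\alpha\cdot10=m_1^+$, and each $m_i^+$ with $i\ge2$ occurs in the defining term of some $m_l^+$ with $l<i$. The defining terms of index less than $j$ are the same in the two automata. So there is a word $u$ beginning with $10$ such that $\alpha\cdot u=m_j^+$ in both. Put $v=u0^{\tilde N_j+1}$.

In the automaton for $N$, (2) gives $\alpha\cdot v=\alpha\cdot v0=\alpha$. By Lemma 2(c), some $h\in H_N$ maps $[v]$ affinely onto $[v0]$.

In the automaton for $\tilde N$, we have $\alpha\cdot v=L_0$ and $\alpha\cdot v0=\alpha$. If $h$ belonged to $H_{\tilde N}$, we would get $\omega_{L_0}=\omega_\alpha$ there. Since $L_0\cdot10=q$ and $\alpha\cdot10=p$, this contradicts (3). Hence $H_N\ne H_{\tilde N}$.

We have obtained $2^{\aleph_0}$ distinct subgroups. Since $F$ is countable, only countably many of them are finitely generated, and each conjugacy class is countable. Discard the finitely generated ones and keep one from each remaining conjugacy class. This proves Theorem A. ∎

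## 4. Proof of Theorem B

### 4.1. Results used

**Generation** (Golan [G2, Theorem 1.3]). Let $K\le F$ satisfy $KF'=F$. Suppose that every element of $F'$ is *piecewise-$K$*, meaning that it agrees with some element of $K$ on each piece of a finite subdivision of $[0,1]$. Then $K=F$.

**Finiteness** (Guba and Sapir [GuS, Theorem 9.3]). Every diagram group over a finite presentation of a finite semigroup is of type $\mathrm F_\infty$.

**Reconstruction** (Rubin [R]). Call $G\le\operatorname{Homeo}(0,1)$ *locally dense* if, for every open set $U$ and every $t\in U$, the orbit of $t$ under the elements of $G$ supported in $U$ is dense in a neighbourhood of $t$. Every isomorphism between locally dense groups is conjugation by a homeomorphism of $(0,1)$. It is standard that each $F_m$ is locally dense.

**Determinant** (Matsumoto and Matui [MM, Theorem 3.6]). Let $A$ be an irreducible $0$–$1$ matrix that is not a permutation matrix, and let $X_A$ be the space of one-sided infinite paths in its graph. The étale groupoid $G_A$ of this shift consists of the germs of the maps that replace one initial path by another with the same last vertex. If $B$ is another such matrix and $G_A\cong G_B$, then $\det(I-A)$ and $\det(I-B)$ have the same sign.

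### 4.2. The subgroup

From now on, $Q=\{a,b,c,d\}$ is the following automaton.

| $x$ | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| $x\cdot0$ | $a$ | $c$ | $a$ | $a$ |
| $x\cdot1$ | $d$ | $b$ | $b$ | $c$ |

Let $M=\operatorname{Stab}_F(\omega_a)$. Explicitly, $M$ consists of the elements that have a tree-pair diagram in which $a\cdot u=a\cdot v$ for every pair of branches $u\to v$.

The automaton is end-synchronising, since $x\cdot00=a$ and $x\cdot111=b$ for all $x$.

In $S(Q)$ we have $c=ab$ and $d=a^2b$, and the remaining relations are $a=a^3b$ and $b=ab^2$. These give
$$ab=(a^3b)b=a^2(ab^2)=a^2b .$$
Hence $a=a^3b=a^2b=ab$, and then $b=(ab)b=ab=a$. So $|S(Q)|=1$, and Lemma 2 applies. In particular, $M$ is transitive on increasing $k$-tuples from $D$, is locally dense, and satisfies $MF'=F$.

Since $a\cdot10=a$ and $c\cdot10=c$, we have $\omega_a\ne\omega_c$. By Lemma 2(a), $M\ne F$. Subgroups of finite index contain $F'$, so $M$ has infinite index.

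No two states have the same ordered pair of children. So the diagram group with base $a$ over the presentation of $S(Q)$ embeds naturally in $F$ [GS, §5.3]. Its image consists of the tree pairs with matching colours (see [G4, §2.3]), so it is $M$. By the finiteness theorem, $M$ is of type $\mathrm F_\infty$.

We shall use the inner words
$$u_a=10,\qquad u_b=000111,\qquad u_c=011,\qquad u_d=001 .$$
None is a prefix of another, and $a\cdot u_x=x$ for each $x\in Q$.

### 4.3. Maximality

Let $g\in F\setminus M$ and $K=\langle M,g\rangle$. For inner words, write $u\sim v$ if some element of $K$ maps $[u]$ affinely onto $[v]$. This is an equivalence relation, and $u\sim v$ implies $ui\sim vi$.

By Lemma 2(c), inner words of the same colour are equivalent. Every colour occurs on an inner word. So there is an equivalence relation $\approx$ on $Q$, compatible with the transitions, such that $u\sim v$ if and only if $a\cdot u\approx a\cdot v$.

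Since $g\notin M$, there are arbitrarily long words $u$ with $a\cdot g(u)\ne a\cdot u$. All long words $0^n$ have colour $a$, and all long words $1^n$ have colour $b$. So for sufficiently long such $u$, both $u$ and $g(u)$ are inner. Therefore $\approx$ identifies two distinct states.

Every pair of distinct states leads to $\{a,c\}$:
$$\{a,d\}\xrightarrow{1}\{c,d\}\xrightarrow{1}\{b,c\}\xrightarrow{0}\{a,c\},\qquad \{a,b\}\xrightarrow{0}\{a,c\},\qquad \{b,d\}\xrightarrow{0}\{a,c\}.$$
So $a\approx c$. Applying the letter $1$ twice gives $d\approx b$ and $c\approx b$. Thus all inner words are equivalent.

An element of $F'$ is the identity on the first and last pieces of a fine subdivision, and it maps each other piece $[u]$ affinely onto some $[v]$ with $u,v$ inner. So it is piecewise-$K$. Also $KF'\supset MF'=F$. The generation theorem gives $K=F$, so $M$ is maximal.

### 4.4. $M$ is not a Higman–Thompson group

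Suppose that $M\cong F_m$. By Rubin's theorem, $\varphi M\varphi^{-1}=F_m$ for some homeomorphism $\varphi$ of $(0,1)$.

**Reduction to $m=2$.** Consider the group of germs at $t$ of the elements of $M$ that fix $t$. For $t\in D$ it is $\mathbb Z^2$, by Lemma 2(d) applied to $[0,t]$ and $[t,1]$. For $t\notin D$ it is cyclic, because elements of $F$ are affine near $t$. The same dichotomy holds for $F_m$, with $\mathbb Z[1/m]\cap(0,1)$ in place of $D$.

Hence $\varphi(D)=\mathbb Z[1/m]\cap(0,1)$, and $F_m$ is transitive on this set. But $F_m$ preserves residues in $\mathbb Z[1/m]/(m-1)\mathbb Z[1/m]$, and for $m\ge3$ the points $1/m$ and $2/m$ have different residues. So $m=2$ and $\varphi(D)=D$.

**Passing to groupoids.** The lexicographically ordered Cantor set $C=\{0,1\}^{\mathbb N}$ is obtained from $[0,1]$ by doubling each point of $D$. So $\varphi$ lifts to a monotone bijection $\Phi$ of $C$. This is a homeomorphism, and $\Phi M\Phi^{-1}=F$.

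For $G\le F$ and a clopen set $U\subset C$, let $\mathcal G(G,U)$ be the étale groupoid of germs of elements of $G$ with source and range in $U$. Take $U=\bigsqcup_{x\in Q}u_xC$. Then $\Phi$ induces an isomorphism
$$\mathcal G(M,U)\cong\mathcal G(F,\Phi U). \tag{6}$$

Let $A$ be the adjacency matrix of $Q$. It is irreducible, and it is a $0$–$1$ matrix because each state has two distinct children. The map
$$u_x\xi_1\xi_2\cdots\longmapsto(x,\ x\cdot\xi_1,\ x\cdot\xi_1\xi_2,\ \dots)$$
is a homeomorphism $U\to X_A$. By the definition of $M$ and Lemma 2(c), the groupoid $\mathcal G(M,U)$ consists exactly of the germs of the maps $u\xi\mapsto v\xi$ with $uC,vC\subset U$ and $a\cdot u=a\cdot v$. Therefore $\mathcal G(M,U)\cong G_A$.

The nonempty clopen set $\Phi U$ contains neither $0^\infty$ nor $1^\infty$, so it is a finite disjoint union of cylinders of inner words. Hence $\mathcal G(F,\Phi U)$ consists of all germs of prefix replacements within $\Phi U$. Match these cylinders with those of a partition of $C$ into the same number of cylinders. This identifies $\mathcal G(F,\Phi U)$ with the groupoid $G_B$ of the full 2-shift, where $B$ is the $2\times2$ matrix of ones.

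By (6), $G_A\cong G_B$. However,
$$\det(I-A)=\det\begin{pmatrix}0&0&0&-1\\0&0&-1&0\\-1&-1&1&0\\-1&0&-1&1\end{pmatrix}=1,\qquad \det(I-B)=\det\begin{pmatrix}0&-1\\-1&0\end{pmatrix}=-1 .$$
This contradicts the theorem of Matsumoto and Matui, and proves Theorem B. ∎

## 5. Remaining questions

Theorem A counts conjugacy classes. We do not know whether the maximal subgroups of $F$ fall into uncountably many isomorphism classes. We also do not know whether a faithful 2-transitive action of $F$ can have finitely generated point stabilisers.
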